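\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the fibration criterion for complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Kotschick and Hillman that a
compact complex surface fibers holomorphically if it fibers smoothly with
base and fiber of genus $\geq 2$. The fibration is obtained from a single
pair of holomorphic one-forms. We use neither the classification of
surfaces, nor a K\"ahler metric, nor the Siu--Beauville theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note is about compact complex surfaces $S$ whose fundamental group is
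an extension of one hyperbolic surface group by another.
Kotschick~\cite{Kot} proved that the Euler characteristic of such an $S$ is
at least that of a surface bundle with the same group, and that equality
holds exactly when the extension comes from a holomorphic submersion onto a
curve. The case of equality was also treated by Hillman~\cite{Hil}.

The proofs known to us work with K\"ahler surfaces, to which the general case
is reduced by the Enriques--Kodaira classification, and invoke a general
theorem on maps from K\"ahler manifolds to curves. Both steps can be
dispensed with. On any compact complex surface, the real parts of closed
holomorphic one-forms fill out at least a hyperplane in the first cohomology.
In the cohomology of the base, a hyperplane is the annihilator of one of its
own elements under the cup product. This produces two one-forms whose ratio
is a holomorphic map, and two applications of a basic property of surface
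groups show that its Stein factorisation is the map we want.

In section~\ref{s:crit} we prove the criterion and compare the argument with
the earlier ones. Apart from standard facts of analysis and topology, the
only result we quote is the Zeuthen--Segre inequality. In
section~\ref{s:app} we draw the consequences for surface bundles.

\section{The fibration criterion}\label{s:crit}

All manifolds are connected, $e$ is the topological Euler characteristic, and
$H^1(M;\R)$ is identified with $\operatorname{Hom}(\pi_1(M),\R)$. As
in~\cite{Kot}, a \emph{regular fibration} of a compact complex surface is a
holomorphic submersion onto a compact curve. The statement to be proved is
Proposition~1 of that paper.

\begin{prop}[Kotschick]\label{p:main}
Let $F$ and $B$ be closed oriented $2$--manifolds of genera $h\geq 2$ and
$g\geq 2$, and let $S$ be a compact complex surface with an exact sequence
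\[
1\longrightarrow\pi_1(F)\longrightarrow\pi_1(S)
\stackrel{\pi}{\longrightarrow}\pi_1(B)\longrightarrow 1 \ .
\]
Then $e(S)\geq e(F)\cdot e(B)>0$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $e(S)=e(F)\cdot e(B)$,
\item[(b)] for some complex structure on $B$ there is a regular fibration
$S\to B$ inducing $\pi$,
\item[(c)] $S$ is aspherical.
\end{enumerate}
\end{prop}

The Zeuthen--Segre inequality is the following statement,
see~\cite[III.11.4 and III.11.5]{BHPV} or~\cite[Theorem 1.1]{CCZ}. If
$f\colon S\to C$ is a holomorphic map with connected fibers from a compact
complex surface onto a smooth curve, and a regular fiber $F'$ has genus at
least $2$, then
\begin{equation}\label{eq:ZS}
e(S)\geq e(F')\cdot e(C) \ ,
\quad\text{with equality only if $f$ is a submersion.}
\end{equation}

We also need two classical lemmas, whose short proofs we include. The first
is due to Kodaira, see~\cite[Section IV.2]{BHPV}; the argument is the one
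in~\cite[Section 2]{OVV}.

\begin{lem}\label{l:forms}
On a compact complex surface $S$, the classes $[\Re\alpha]$ of real parts of
closed holomorphic one-forms span a subspace of codimension at most one in
$H^1(S;\R)$.
\end{lem}

\begin{proof}
Let $\omega$ be the fundamental form of any Hermitian metric. The operator
$Pv=(i\bar\partial\partial v\wedge\omega)/\omega^2$ on smooth real functions
has the symbol of the Laplacian, up to a constant, and hence has index zero.
By the maximum principle its kernel consists of the constants, so its
cokernel is one-dimensional.

If $\varphi$ is a closed real one-form, then $\eta=i\,d\varphi^{1,0}$ is a
real $(1,1)$--form, and adding $dv$ to $\varphi$ adds
$i\bar\partial\partial v$ to $\eta$. Thus
$\varphi\mapsto(\eta\wedge\omega)/\omega^2$ defines a linear map
$H^1(S;\R)\to\operatorname{coker}P$. A class in its kernel has a
representative with $\eta\wedge\omega=0$. Then $\eta$ is anti-self-dual and
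exact, so $\|\eta\|^2=-\int_S\eta\wedge\eta=0$. Hence $\alpha=2\varphi^{1,0}$
is closed, therefore holomorphic, and $\varphi=\Re\alpha$.
\end{proof}

\begin{lem}\label{l:normal}
In the fundamental group of a closed oriented surface of genus $\geq 2$,
every finitely generated normal subgroup of infinite index is trivial.
\end{lem}

\begin{proof}
Fix a hyperbolic metric. A non-trivial finitely generated subgroup is a
geometrically finite Fuchsian group~\cite[Chapter 10]{Bea} without
parabolics, so the corresponding covering surface has a non-empty compact
convex core. If the subgroup is normal, the quotient group acts properly
discontinuously on this core, and so is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Write $G=\pi_1(S)$ and $K=\ker\pi\cong\pi_1(F)$.

\smallskip
\emph{Step 1: two one-forms.}
As $B$ is aspherical, $\pi$ is induced by a continuous map $S\to B$. Thus
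$\pi^*\colon H^1(B;\R)\to H^1(S;\R)$ is injective, and $a\cup b=0$ implies
$\pi^*a\cup\pi^*b=0$. By Lemma~\ref{l:forms} there is a hyperplane in
$H^1(B;\R)$ all of whose elements pull back to classes of real parts of
closed holomorphic one-forms. The cup product on $B$ is symplectic, so this
hyperplane is
\[
a^\perp=\{\,b \mid a\cup b=0\,\}
\]
for some $a\neq 0$, and it contains $a$. Write $\pi^*a=[\Re\alpha]$. The
classes $[\Re\lambda\alpha]$ with $\lambda\in\C$ span at most two real
dimensions, whereas $\dim a^\perp=2g-1\geq 3$. So there is a $b\in a^\perp$
with $\pi^*b=[\Re\beta]$, where $\beta$ is closed, holomorphic and not a
constant multiple of $\alpha$. Since $\Re\alpha\wedge\Re\beta$ is exact,
\[
0=4\int_S\Re\alpha\wedge\Re\beta\wedge\bar\alpha\wedge\bar\beta
=\int_S(\alpha\wedge\beta)\wedge\overline{(\alpha\wedge\beta)} \ ,
\]
and therefore $\alpha\wedge\beta=0$.

\smallskip
\emph{Step 2: their ratio.}
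We now have $\beta=u\alpha$ with $u$ a non-constant meromorphic function, and
$du\wedge\alpha=d\beta=0$. Hence $\alpha$ restricts to zero on the level
curve $u=t$ for every regular value $t\in\C$.

The function $u$ has no point of indeterminacy. At such a point $x$ we could
write $u=u_1/u_2$, with coprime germs vanishing at $x$. The curves $u_1=tu_2$
all pass through $x$, and are disjoint elsewhere near $x$. The local
primitive of $\alpha$ vanishing at $x$ would vanish on these curves for all
regular values $t$, so on infinitely many distinct branches through $x$. It
would then be zero, contradicting $\alpha\neq 0$.

Thus $u$ is a holomorphic map to $\C P^1$. Its Stein factorisation gives a
holomorphic map $f\colon S\to C$ with connected fibers onto a smooth compact
curve, and a regular fiber $F'$ of $f$ on which $\alpha$ restricts to zero.
If $N\subset G$ denotes the image of $\pi_1(F')$, this gives
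\begin{equation}\label{eq:a}
\pi(N)\subset\ker\bigl(a\colon\pi_1(B)\to\R\bigr) \ .
\end{equation}

\smallskip
\emph{Step 3: the fundamental group.}
Let $C^\circ\subset C$ be the complement of the finitely many critical values
of $f$. Then $S^\circ=f^{-1}(C^\circ)$ is a fiber bundle over $C^\circ$ with
fiber $F'$, and $\pi_1(S^\circ)$ surjects onto $G$. By the homotopy sequence
of this bundle, $N$ is normal in $G$, and $f_*$ induces the second of two
surjections
\[
\pi_1(C^\circ)\longrightarrow G/N\longrightarrow\pi_1(C)
\]
whose composition is induced by the inclusion. The kernel of the composition
is generated by the conjugates of small loops around the critical values.
Each such loop has finite order in $G/N$. Indeed, near a general point of the
fiber over the critical value, $f$ has the form $(z,w)\mapsto z^m$, and the
circle $|z|=\varepsilon$, $w=0$ is contractible in $S$ and covers the loop
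$m$ times. Consequently
\begin{equation}\label{eq:tors}
(\ker f_*)/N \ \text{ is generated by elements of finite order.}
\end{equation}

The subgroup $\pi(N)\subset\pi_1(B)$ is finitely generated and normal, and
has infinite index by~\eqref{eq:a}. By Lemma~\ref{l:normal} it is trivial. As
$\pi_1(B)$ is torsion-free, \eqref{eq:tors} now shows that
$\pi=\theta\circ f_*$ for a surjection $\theta\colon\pi_1(C)\to\pi_1(B)$. In
particular $g(C)\geq 2$. The kernel of $\theta$ is $f_*(K)$, which is again
finitely generated, normal and of infinite index, and so is trivial by
Lemma~\ref{l:normal}. Thus $\theta$ is an isomorphism and $K=\ker f_*$.
By~\eqref{eq:tors}, no non-zero homomorphism $K\to\R$ vanishes on $N$. So
$\operatorname{Hom}(K,\R)$ injects into $H^1(F';\R)$, and $g(F')\geq h$.

\smallskip
\emph{Step 4: the Euler characteristic.}
Since $g(C)=g$ and $g(F')\geq h\geq 2$, the inequality~\eqref{eq:ZS} gives
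\[
e(S)\geq e(F')\cdot e(C)\geq e(F)\cdot e(B)>0 \ .
\]
If (a) holds, then $f$ is a submersion. By the Dehn--Nielsen
theorem~\cite[Theorem 8.1]{FM}, $\theta$ is induced by a diffeomorphism
$C\to B$. Using it to transport the complex structure of $C$, we obtain (b).

If (b) holds, then $S$ is a fiber bundle over $B$. By the homotopy sequence
the fiber is a closed surface with fundamental group $K$, and (c) follows.

If (c) holds, then the homotopy fiber of the map $S\to B$ inducing $\pi$ is a
$K(K,1)$, so it is homotopy equivalent to $F$. The Euler characteristic of
$B$ with coefficients in a local system of rank $r$ is $r\cdot e(B)$, so the
spectral sequence $H_i(B;H_j(F;\Q))\Rightarrow H_{i+j}(S;\Q)$ gives (a).
\end{proof}

The room available in $a^\perp$ is what replaces the K\"ahler condition. On a
K\"ahler surface, two independent real classes with zero cup product have
independent holomorphic parts. This fails in general: a primary Kodaira
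surface carries a holomorphic form $\alpha\neq 0$ with
$\Re\alpha\wedge\operatorname{Im}\alpha$ exact. In Step~1 the independence of
$\alpha$ and $\beta$ comes from the inequality $2g-1>2$ instead, and the
parity of $b_1(S)$ plays no role.

\begin{rem}
Kotschick's proof~\cite{Kot} combines a minimality theorem for Euler
characteristics of $4$--manifolds, the classification of surfaces, the
Siu--Beauville theorem (see~\cite[Chapter 2]{ABCKT}), a cohomological
dimension argument, and~\eqref{eq:ZS}. Hillman~\cite{Hil} and
Kapovich~\cite{Kap} obtain the holomorphic map from $L^2$--cohomology.

The simplest earlier proof we know, and the closest to ours, is Catanese's,
see~\cite[Theorems 4.3 and 6.3]{Cat03} and~\cite[Theorem 59]{Cat17}. It
assumes that $S$ is K\"ahler, so the classification is still needed to reach
Proposition~\ref{p:main}. It obtains $f$ from the isotropic subspace
theorem~\cite{Cat91}, relates $f_*$ to $\pi$ by comparing maps to the
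Jacobian of $C$, and excludes multiple fibers using the orbifold fundamental
group and an extension of Lemma~\ref{l:normal} to Fuchsian groups with
torsion. It then concludes with~\eqref{eq:ZS}.

We have taken from Catanese the passage from cup products to wedge products
and the use of Lemma~\ref{l:normal}. Applying that lemma to the image of the
fiber group is familiar from the theory of K\"ahler groups, see for
instance~\cite{Py}. Taking the ratio of two forms is the idea of Castelnuovo
and de~Franchis~\cite{Cas,dF}, and~\eqref{eq:tors} is a weak form of the
orbifold exact sequence.

The simplification lies in two points. The hyperplane argument of Step~1,
which we have not seen elsewhere, removes the classification and K\"ahler
Hodge theory. Moreover, one class $a$ vanishing on one fiber is all that
Step~3 requires. We therefore need no maximal isotropic subspaces, Jacobians
or orbifold groups, we never descend forms to $C$, and multiple fibers do not
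have to be excluded before~\eqref{eq:ZS} is applied.
\end{rem}

\section{Applications}\label{s:app}

For surface bundles we recover Corollary~2 of~\cite{Kot}.

\begin{cor}\label{c:bundle}
Let $X$ be a smooth bundle whose base $B$ and fiber $F$ are closed oriented
surfaces of genus $\geq 2$. A compact complex surface $S$ homotopy equivalent
to $X$ admits a regular fibration over $B$, and is diffeomorphic to $X$.
\end{cor}

\begin{proof}
The surface $S$ is aspherical, so by Proposition~\ref{p:main} it has a
regular fibration over $B$ with the same extension of fundamental groups as
$X$. The extension determines the monodromy in $\operatorname{Out}(\pi_1(F))$.
This is the group of components of $\operatorname{Diff}(F)$
by~\cite[Theorem 8.1]{FM}, and these components are contractible~\cite{EE}.
Hence the two bundles are isomorphic.
\end{proof}

The strict signature bound and the characterisation of complex surface
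bundles of zero signature in~\cite[Theorems 3 and 4]{Kot} use the criterion
only through the statements of Proposition~\ref{p:main} and
Corollary~\ref{c:bundle}, so their deduction is unchanged.

Finally, the only property of $K$ used in Steps~1 to~3 is finite generation.
These steps therefore prove the following, which for K\"ahler manifolds is
contained in~\cite[Theorem 4.3]{Cat03}.

\begin{cor}
Let $S$ be any compact complex surface and $B$ a closed oriented surface of
genus $\geq 2$. Every surjection $\pi_1(S)\to\pi_1(B)$ with finitely
generated kernel is induced by a holomorphic map with connected fibers, for
some complex structure on $B$. \qed
\end{cor}

\begin{thebibliography}{99}

\bibitem{ABCKT} J Amor\'os, M Burger, K Corlette, D Kotschick, D Toledo,
\emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys
Monogr. 44, Amer. Math. Soc. (1996)

\bibitem{BHPV} W Barth, K Hulek, C Peters, A Van de Ven,
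\emph{Compact complex surfaces}, second edition, Springer (2004)

\bibitem{Bea} A\,F Beardon, \emph{The geometry of discrete groups},
Grad. Texts in Math. 91, Springer (1983)

\bibitem{Cas} G Castelnuovo, \emph{Sulle superficie aventi il genere
aritmetico negativo}, Rend. Circ. Mat. Palermo 20 (1905) 55--60

\bibitem{Cat91} F Catanese, \emph{Moduli and classification of irregular
Kaehler manifolds (and algebraic varieties) with Albanese general type
fibrations}, Invent. Math. 104 (1991) 263--289

\bibitem{Cat03} F Catanese, \emph{Fibred K\"ahler and quasi-projective
groups}, Adv. Geom., special issue (2003) S13--S27, arXiv:math/0307065

\bibitem{Cat17} F Catanese, \emph{Kodaira fibrations and beyond: methods for
moduli theory}, Jpn. J. Math. 12 (2017) 91--174, arXiv:1611.06617

\bibitem{CCZ} F Catanese, P Corvaja, U Zannier, \emph{Fibred algebraic
surfaces and commutators in the symplectic group}, arXiv:1906.05806

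\bibitem{dF} M de Franchis, \emph{Sulle superficie algebriche le quali
contengono un fascio irrazionale di curve}, Rend. Circ. Mat. Palermo 20
(1905) 49--54

\bibitem{EE} C\,J Earle, J Eells, \emph{A fibre bundle description of
Teichm\"uller theory}, J. Differential Geom. 3 (1969) 19--43

\bibitem{FM} B Farb, D Margalit, \emph{A primer on mapping class groups},
Princeton Univ. Press (2012)

\bibitem{Hil} J\,A Hillman, \emph{Complex surfaces which are fibre bundles},
Topology Appl. 100 (2000) 187--191

\bibitem{Kap} M Kapovich, \emph{On normal subgroups in the fundamental groups
of complex surfaces}, arXiv:math/9808085

\bibitem{Kot} D Kotschick, \emph{On regularly fibered complex surfaces},
Geom. Topol. Monogr. 2 (1999) 291--298

\bibitem{OVV} L Ornea, M Verbitsky, V Vuletescu, \emph{Classification of
non-K\"ahler surfaces and locally conformally K\"ahler geometry},
arXiv:1810.05768

\bibitem{Py} P Py, \emph{Lectures on K\"ahler groups}, Princeton Univ. Press
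(2025)

\end{thebibliography}

\end{document}
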